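\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bk}{\hat{\mathbf{k}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal locality bounds for entanglement in top quark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical communication between two decays can imitate spin entanglement. For top quark pairs it is currently excluded by requiring $\Delta_E>3-2f$, where $f$ is the fraction of space-like separated decays, computed for independent decay times. We treat each decay chain as two successive quantum measurements and find the exact maximum of $\Delta_E$ for separable pairs whose spins respond to light-speed messages. It is $1.81$ instead of $3$ at production threshold and $1.007$ instead of $1.20$ at $M_{t\bar t}=800$~GeV. Its excess over unity falls as $M_{t\bar t}^{-4}$ instead of $M_{t\bar t}^{-2}$, even if messages also act on the $W$ spins. We then allow arbitrary correlations between the decay times of the two chains, a case in which the loophole was believed impossible to close. We obtain the exact maximum for $M_{t\bar t}\geq400$~GeV; at $800$~GeV it is $1.11$.
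\end{abstract}

\maketitle

\section{Introduction}

Entanglement between the spins of top and anti-top quarks has been observed at the LHC, near production threshold~\cite{ATLAS,CMS1} and at large invariant mass $M_{t\bar t}$~\cite{CMS2}. The spins are inferred from decay products, and the times of the decays are neither controlled nor measured. One decay may therefore lie in the future light cone of the other, and a classical message could account for part of the observed correlation. This is the collider version of the locality loophole.

The space-like separation of the two top decays was examined in Refs.~\cite{Severi,Dong}. CMS~\cite{CMS2} and Demina and Landi~\cite{DL} turned it into a test. They assign to the entanglement marker $\Delta_E$ its separable limit, 1, in the space-like fraction $f$ of events and its maximum, 3, in the rest. This gives the critical value
\begin{equation}
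\Delta_E^{\rm DL}=3-2f . \label{eq:DL}
\end{equation}
For independent decay times the top decays have $f=\beta$, the top velocity in the $t\bar t$ frame. Reference~\cite{DL} recommends requiring the $W$ decays to be space-like separated as well, so its critical value is at least $3-2\beta$. It also states that the loophole cannot be closed if the two decay times are correlated. To our knowledge Eq.~(\ref{eq:DL}) remains the best criterion for top quarks. For $\tau$ pairs the interval can instead be reconstructed in each event~\cite{Lee}.

What can a message actually contain? Aguilar-Saavedra pointed out that the decay $t\to Wb$ does not complete a spin measurement: at fixed $W$ direction, the coherence passes to the $W$ boson~\cite{JAAS,JAASCasas}. We apply this observation to the locality loophole. A message from the top decay can report the $W$ direction, but the experimenter knows this direction too and can condition on it. The lepton direction, which analyzes the spin, is available only after the $W$ decays. To report it to the other top quark, one \emph{entire chain} must end in the past of the other top decay. Such events are much rarer than time-like top decays. We show that their probability determines the critical value exactly, and that it remains small when the decay times are correlated.

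Three assumptions should be made explicit. First, as in Ref.~\cite{DL}, unstable particles follow classical world lines. Second, each decay obeys the Standard Model (SM) at leading order, with narrow widths and massless $b$ quarks and leptons, and its outcome cannot be predicted beyond what the spin state allows. Some trust of this kind is unavoidable, since unrestricted hidden variables reproduce any decay distribution~\cite{Abel,Bechtle}; see Refs.~\cite{ACM,AG} for what can be excluded under restrictions. Applying it to the $W$ decay as a separate step is our addition to the assumptions of Ref.~\cite{DL}, and Section~\ref{sec:PS} shows what survives without it. Third, the lifetimes may be correlated, but they do not respond to the decay angles. The hypothesis under test is always a separable state supplemented by classical communication.

Section~\ref{sec:setup} defines the observables and the communicating models. Section~\ref{sec:critical} derives the critical values in terms of probabilities of time-like separation. Section~\ref{sec:fraction} evaluates these probabilities analytically, and Section~\ref{sec:conclusion} gives our conclusions.

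\section{Top spin correlations and classical communication}
\label{sec:setup}

We write the spin density matrix in the helicity basis $\{k,r,n\}$ as
\begin{equation}
\rho=\frac{1+P_{1j}\,\sigma_j\otimes1+P_{2l}\,1\otimes\sigma_l-C_{jl}\,\sigma_j\otimes\sigma_l}{4},
\end{equation}
with the sign chosen so that the singlet has $C_{jl}=\delta_{jl}$~\cite{CMS2}. Separable states have $\Delta_E\le1$~\cite{Afik}, where
\begin{equation}
\Delta_E=C_{nn}+|C_{rr}+C_{kk}|=\max_O\,\tr(OC).
\label{eq:marker}
\end{equation}
Here $O$ is either the identity or the rotation by $\pi$ about the $n$ axis.

The index $i=1,2$ labels the top and anti-top chains. Let $\bw_i$ and $\ba_i$ be the directions of the $W$ boson and the charged lepton (or down-type quark) in the rest frame of the parent quark, and let $z_i=\bw_i\cdot\ba_i$. All angular integrals use the normalized measure $d\Omega/4\pi$. Let $\bQ_1$ be the polarization of the top and $\bQ_2$ minus that of the anti-top. The decay distribution of one chain factorizes~\cite{JK} as
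\begin{equation}
p(\bw,\ba)=g(z)\,(1+\bQ\cdot\ba). \label{eq:chain}
\end{equation}
With $y=m_W^2/m_t^2$, the scaled lepton energy $x=2E_\ell/m_t$ has density proportional to $x(1-x)$ on $[y,1]$, and $1-z=2y(1-x)/[x(1-y)]$. Hence
\begin{equation}
g=\frac{6x^3(1-x)}{y(1-y)(1+2y)} ,
\end{equation}
which vanishes only at $z=1$. Its moments are $\int d\ba\,g=1$ and
\begin{align}
\kappa&\equiv\int d\ba\,g\,z=\frac{1-2y}{1+2y}=0.3942,\\
\zeta&\equiv\int d\ba\,g\,z^2=0.3727 .
\end{align}
The second follows from
\begin{equation*}
1-2\kappa+\zeta=\frac{24y^2}{(1-y)^4(1+2y)}\int_y^1\frac{(1-x)^3}{x}\,dx .
\end{equation*}
We use $m_t=172.5$~GeV and $m_W=80.4$~GeV. The $W$ direction alone has density $1+\kappa\,\bQ\cdot\bw$. For a pair in the state $\rho$, the SM distribution is
\begin{equation}
p_\rho=g(z_1)g(z_2)\left(1+\mathbf P_1\!\cdot\ba_1-\mathbf P_2\!\cdot\ba_2+\ba_1\!\cdot C\ba_2\right),
\label{eq:SM}
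\end{equation}
so that $C_{jl}=9\langle a_{1j}a_{2l}\rangle$.

We now define the models to be excluded. Let $A_i$ be the decay point of the quark and $D_i$ that of its $W$ boson. We write $A\prec D$ if $D\neq A$ lies inside or on the future light cone of $A$. A variable $\lambda$, drawn at production and known everywhere, contains the production kinematics, the four proper lifetimes, and any further random numbers. The outcome $\bw_i$ is generated at $A_i$, and $\ba_i$ at $D_i$, according to Eq.~(\ref{eq:chain}). \emph{The vector $\bQ_i$, with $|\bQ_i|\le1$, is an arbitrary function of $\lambda$ and of the outcomes generated at points preceding $A_i$.}

This covers any separable initial state followed by local operations on the quark spins and unlimited classical communication. Indeed, conditioned on the classical record the spins stay in a product state, and the randomness of any measurement made in flight can be included in $\lambda$. Multiplying the conditional probabilities in time order gives
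\begin{equation}
p=\mathbb E_\lambda\prod_{i=1,2}g(z_i)\,(1+\bQ_i\cdot\ba_i).
\label{eq:model}
\end{equation}
The causal relations among the four points depend on $\lambda$ and the $\bw_i$, but not on the $\ba_i$. The vector $\bQ_2$ can depend on $\ba_1$ only if $D_1\prec A_2$, and $\bQ_1$ on $\ba_2$ only if $D_2\prec A_1$. These two relations exclude each other, because $A_i\prec D_i$. We define
\begin{equation}
h(\bw_1,\bw_2)=\Pr[D_1\prec A_2]+\Pr[D_2\prec A_1],
\end{equation}
where the probability is over $\lambda$, with the directions held fixed.

Let $T_i$ and $S_i$ be the proper lifetimes of the quarks and the $W$ bosons in units of $1/\Gamma_t$, and set
\begin{equation}
R=\frac{1+\beta}{1-\beta},\qquad \mu=\frac{m_t}{m_W}.
\end{equation}
The relative rapidity of the quarks is $\ln R$, and the rapidity of a $W$ boson in its parent frame is $\ln\mu$. In the $t\bar t$ frame consider the light-cone coordinate $t+\mathbf x\cdot\bk$, which cannot decrease along a signal. It equals $\sqrt R\,(T_1+U_1S_1)$ at $D_1$ and $T_2/\sqrt R$ at $A_2$, where
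\begin{equation}
U_1=\tfrac12(\mu+\mu^{-1})+\tfrac12(\mu-\mu^{-1})\,\bw_1\cdot\bk .
\end{equation}
Therefore
\begin{equation}
D_1\prec A_2\ \Longrightarrow\ R\,(T_1+U_1S_1)\le T_2 .
\label{eq:nec}
\end{equation}
Conversely, in the anti-top frame the $W^+$ has rapidity at most $\ln(R\mu)$, so $t+|\mathbf x|$ at $D_1$ is at most $R(T_1+\mu S_1)$. Thus, for every $\bw_1$,
\begin{equation}
R\,(T_1+\mu S_1)\le T_2\ \Longrightarrow\ D_1\prec A_2 .
\label{eq:suf}
\end{equation}
The same holds with $1\leftrightarrow2$ and $\bk\to-\bk$. It follows that $h\ge h_0$ in all directions, where
\begin{equation}
h_0=\Pr[R(T_1+\mu S_1)\le T_2]+(1\leftrightarrow2).
\label{eq:h0}
\end{equation}
It also follows that $h\to h_0$ when both $W$ bosons are emitted outward, $\bw_1\to\bk$ and $\bw_2\to-\bk$.

\section{Critical values}
\label{sec:critical}

\subsection{Messages received by the top quarks}
\label{sec:top}

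A message reporting $\bw_1$ is useful only because $\ba_1$ is correlated with $\bw_1$ through $g$. We remove this correlation by weighting the events. Choose $\nu(z)\ge0$ such that
\begin{equation}
\int d\ba\,\nu=1,\quad \int d\ba\,\nu z=0,\quad \int d\ba\,\nu z^2=\tfrac13 .
\end{equation}
Then $\int d\ba\,\nu\,a_j=0$ and $\int d\ba\,\nu\,a_ja_l=\delta_{jl}/3$. One may take $\nu=1$; a $\nu$ that vanishes near $z=1$ keeps the weights below bounded. Choose also a selection $u(\bw_1,\bw_2)\ge0$ with $\int d\bw_1d\bw_2\,u=1$, and define
\begin{equation}
\widetilde C_{jl}=9\left\langle u\,\frac{\nu(z_1)\nu(z_2)}{g(z_1)g(z_2)}\,a_{1j}a_{2l}\right\rangle .
\label{eq:weighted}
\end{equation}
Let $\widetilde\Delta_E$ be the marker~(\ref{eq:marker}) built from $\widetilde C$. For the SM distribution~(\ref{eq:SM}) we have $\widetilde C=C$ for every $u$ and $\nu$, so the weights do not reduce the expected signal.

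We claim that \emph{every communicating model obeys}
\begin{equation}
\widetilde\Delta_E\le1+2\int d\bw_1d\bw_2\,u\,h .
\label{eq:main1}
\end{equation}
To prove it, insert Eq.~(\ref{eq:model}) in Eq.~(\ref{eq:weighted}). The factors $g$ cancel. For any orthogonal $O$, $\tr(O^T\widetilde C)$ is the average over $\lambda$ and $u\,d\bw_1d\bw_2$ of
\begin{equation}
I=9\int d\ba_1d\ba_2\;\ba_1\!\cdot O\ba_2\prod_i\nu(z_i)(1+\bQ_i\cdot\ba_i).
\end{equation}
If neither $D_1\prec A_2$ nor $D_2\prec A_1$, both $\bQ_i$ are independent of the lepton directions, and $I=\bQ_1\cdot O\bQ_2\le1$. Any dependence on $\bw_1$ and $\bw_2$ is harmless here. If $D_1\prec A_2$, then $\bQ_1$ is independent of both leptons and $\bQ_2$ depends at most on $\ba_1$. Integrating over $\ba_2$ first,
\begin{equation}
I=3\int d\ba_1\,\nu(z_1)(1+\bQ_1\cdot\ba_1)\;\ba_1\!\cdot O\bQ_2\le3 .
\end{equation}
The remaining case is symmetric, and Eq.~(\ref{eq:main1}) follows.

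Letting $u$ concentrate on outward $W$ bosons gives our main result. \emph{For any joint distribution of the lifetimes, the largest $\Delta_E$ among the states whose distribution $p_\rho$ can be reproduced by a communicating model is}
\begin{equation}
\Delta_E^\star=1+2h_0 .
\label{eq:main2}
\end{equation}
The upper bound has just been proved. To attain it, let $\lambda$ contain an isotropic unit vector $\mathbf e$, and start from $\bQ_1=\bQ_2=\mathbf e$. If $R(T_1+\mu S_1)\le T_2$, reset $\bQ_2=\ba_1$, which Eq.~(\ref{eq:suf}) permits. Do the same with the chains exchanged. Averaging over $\mathbf e$, the events without a reset have angular factor $1+\ba_1\cdot\ba_2/3$, and the others have $1+\ba_1\cdot\ba_2$. The reset condition involves only the lifetimes. The total is therefore exactly $p_\rho$, with $\mathbf P_i=0$ and $C_{jl}=\delta_{jl}(1+2h_0)/3$. Rotating the anti-top spin by $\pi$ about $n$ gives the same value for the triplet-like correlations found at high mass.

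The Bell markers $B_\pm=|C_{rr}\pm C_{nn}|$ of a reproducible state are bounded as well. Each is the mean of $\tr(OC)$ over two diagonal orthogonal matrices that differ in the sign of the $kk$ entry. The one with determinant $+1$ gives at most $1+2h_0$. The other gives at most 1, because $\rho$ has non-negative weight on each Bell state. Thus
\begin{equation}
B_\pm\le1+h_0 .
\label{eq:bell}
\end{equation}
This concerns separable initial states, whereas the Bell threshold of Ref.~\cite{DL} also admits entangled states with $B_\pm\le\sqrt2$.

\subsection{The unweighted marker}

Existing measurements do not use the weights~(\ref{eq:weighted}), so we also bound $\Delta_E$ computed directly from $9\langle a_{1j}a_{2l}\rangle$. We do not require the model to reproduce Eq.~(\ref{eq:SM}). Let $f$ be the fraction of events in which neither quark decay precedes the other, and let $\bar h=\int d\bw_1d\bw_2\,h$. Then
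\begin{equation}
\Delta_E\le1+0.56\,(1-f)+1.89\,\bar h .
\label{eq:plain}
\end{equation}

To see this, fix $\lambda$. If neither quark decay precedes the other, the $\bQ_i$ are constants and the contribution to $9\langle\ba_1\cdot O\ba_2\rangle$ is at most 1. Suppose $A_1\prec A_2$, so that $\bQ_1\equiv\bQ$ is constant. Integrating over the second chain leaves $3\langle\ba_1\cdot O\bQ_2\rangle$. Define
\begin{align}
\mathbf v(\bw)&=\int d\ba\,g\,(1+\bQ\cdot\ba)\,\ba\nonumber\\
&=(\kappa+\zeta\,\bQ\cdot\bw)\,\bw+\tfrac12(1-\zeta)\,\bQ_\perp ,
\end{align}
with $\bQ_\perp$ the component orthogonal to $\bw$. Let $\mathcal B$ be the set of $\bw_1$ for which $D_1\prec A_2$. Outside $\mathcal B$ the vector $\bQ_2$ does not depend on $\ba_1$, and inside we use $\ba_1\cdot O\bQ_2\le1$. The contribution is then at most
\begin{equation}
3\int d\bw\,|\mathbf v|+3\int_{\mathcal B}d\bw\,\big(1+\kappa\,\bQ\cdot\bw-|\mathbf v|\big).
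\end{equation}
By the Cauchy--Schwarz inequality the first term is at most
\begin{equation*}
3\left[\kappa^2+\zeta^2/3+(1-\zeta)^2/6\right]^{1/2}<1.56 .
\end{equation*}
Since $|\mathbf v|\ge\mathbf v\cdot\bw$ and $\kappa>\zeta$, the second integrand is at most $1-\zeta<0.63$. Adding the case $A_2\prec A_1$ and averaging over $\lambda$ proves Eq.~(\ref{eq:plain}).

\subsection{Messages received by the $W$ bosons}

We now enlarge the class of models so that the $W$ spins can also be reset in flight. The direction $\bw_i$ still has density $1+\kappa\,\bQ_i\cdot\bw_i$. The $W$ boson decays in an arbitrary spin-1 state $\varrho_i$, a function of $\lambda$ and of all outcomes preceding $D_i$. The lepton direction $\bm\ell_i$ in the $W$ rest frame has density $3\langle\bm\ell_i|\varrho_i|\bm\ell_i\rangle$, where $|\bm\ell\rangle$ has spin $\pm1$ along $\bm\ell$ for $W^\pm$.

Let $\varepsilon(\bw_1,\bw_2)$ be the density of events with given $W$ directions and with $D_1\prec D_2$ or $D_2\prec D_1$. We claim that \emph{if such a model reproduces $p_\rho$, then for almost all directions}
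\begin{equation}
\Delta_E\le1+\frac{2\,\varepsilon(\bw_1,\bw_2)}{1-\kappa^2}.
\label{eq:W1}
\end{equation}

Fix the directions. The top decay maps the two spin states along $\bw_1$ to the $W^+$ helicities $0$ and $-1$, with amplitudes of modulus $\sqrt{1\pm\kappa}$~\cite{JAAS}. The anti-top decay does the same with helicities $0$ and $+1$. Call these maps $K_i$ and their two-dimensional ranges $V_i$. Then $|\det K_i|=\sqrt{1-\kappa^2}$, and Eq.~(\ref{eq:SM}), written in the variables $\bm\ell_i$, is $9\langle\bm\ell_1\bm\ell_2|\Omega|\bm\ell_1\bm\ell_2\rangle$ with
\begin{equation}
\Omega=(K_1\otimes K_2)\,\rho\,(K_1\otimes K_2)^\dagger .
\end{equation}

When neither $W$ decay precedes the other, none of the $\bQ_i$ or $\varrho_i$ depends on a lepton direction. These events therefore contribute an unnormalized mixture $\Sigma$ of product states $\varrho_1\otimes\varrho_2$. The remainder $\tau=\Omega-\Sigma$ describes the other events, so
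\begin{equation}
\langle\bm\ell_1\bm\ell_2|\tau|\bm\ell_1\bm\ell_2\rangle\ge0,\qquad \tr\tau=\varepsilon .
\label{eq:tau}
\end{equation}
By continuity the inequality holds for all $\bm\ell_1,\bm\ell_2$.

The state $|\bm\ell_1=\bw_1\rangle$ is the helicity orthogonal to $V_1$, on which $\Omega$ vanishes. Setting $\bm\ell_1=\bw_1$ in Eq.~(\ref{eq:tau}) and integrating over $\bm\ell_2$ shows that $\Sigma$ has no weight on this helicity either. The same holds for the second chain. Hence $\Sigma$ is separable on $V_1\otimes V_2$, and $\tau$ acts on this space. Up to phases, the projection of $|\bm\ell\rangle$ on $V_i$ is
\begin{equation*}
\sin\tfrac\theta2\left(\sqrt2\cos\tfrac\theta2,\ e^{i\phi}\sin\tfrac\theta2\right),
\end{equation*}
with angles measured from $\bw_i$. These rays are dense, so $\tau$ is non-negative on every product vector of $V_1\otimes V_2$.

Let $\mathbb F=(1+\sigma_j\otimes\sigma_j)/2$ be the swap operator. Set $L_1=K_1^{-1}$, and $L_2=K_2^{-1}$ or $\sigma_nK_2^{-1}$ according to the maximizing $O$ in Eq.~(\ref{eq:marker}). The operator $G=(L_1\otimes L_2)^\dagger\,\mathbb F\,(L_1\otimes L_2)$ satisfies
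\begin{equation}
\tr(G\Omega)=\tfrac12(1-\Delta_E),\qquad \tr(G\Sigma)\ge0 ,
\end{equation}
the latter because $\mathbb F$ is non-negative on product vectors. This use of local filters follows Ref.~\cite{VDD}.

We have $G=(N\otimes N^\dagger)\mathbb F$ with $N=L_1^\dagger L_2$. Let $d_0,d_1$ be the singular values of $N$, so that $d\equiv d_0d_1=1/(1-\kappa^2)$. In the corresponding local bases,
\begin{align}
G+d={}&d_0^2\,|00\rangle\langle00|+d_1^2\,|11\rangle\langle11|\nonumber\\
&+d\,\big(1+|01\rangle\langle10|+|10\rangle\langle01|\big).
\end{align}
The last bracket is four times the average over $\varphi$ of $|\varphi\varphi\rangle\langle\varphi\varphi|$, where $|\varphi\rangle=(|0\rangle+e^{i\varphi}|1\rangle)/\sqrt2$. Thus $G+d$ is a positive combination of product projectors, and $\tr(G\tau)\ge-d\,\varepsilon$. Adding $\tr(G\Sigma)\ge0$ proves Eq.~(\ref{eq:W1}).

Integrating Eq.~(\ref{eq:W1}) over directions gives $\Delta_E\le1+2.37\,(1-f_W)$, where $f_W$ is the model's space-like fraction of $W$ decays. No condition on the separation of the quark decays is needed.

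A model can bias the $W$ directions toward time-like events, but only by a factor $1+\kappa$ for each chain. So $\varepsilon$ is at most $(1+\kappa)^2$ times the probability over $\lambda$ that one $W$ decay precedes the other. We take the outward limit, compare light-cone coordinates as in Eq.~(\ref{eq:nec}), and use $2(1+\kappa)/(1-\kappa)=\mu^2$. The result is
\begin{align}
\Delta_E&\le1+\mu^2h_W, \label{eq:W2}\\
h_W&=\Pr[R(T_1+\mu S_1)\le T_2+S_2/\mu]+(1\leftrightarrow2).\nonumber
\end{align}
Unlike Eqs.~(\ref{eq:main1}) and~(\ref{eq:plain}), this bound uses the full leading-order shape of $p_\rho$, including the absence of the third $W$ helicity.

\section{Time-like fraction}
\label{sec:fraction}

It remains to evaluate $h_0$, $\bar h$ and $h_W$. Within each chain we take $T$ and $S$ to be independent and exponential, with means 1 and $\Gamma_t/\Gamma_W$. With $\Gamma_t=1.42$~GeV and $\Gamma_W=2.085$~GeV, as in Ref.~\cite{DL}, the means of $\mu S$ and $S/\mu$ are
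\begin{equation}
s=\frac{\Gamma_tm_t}{\Gamma_Wm_W}=1.461,\qquad s'=\frac{\Gamma_tm_W}{\Gamma_Wm_t}=0.317 .
\end{equation}
All bounds below decrease with $R$. For a mass bin they may be averaged over events or evaluated at its lower edge.

\subsection{Independent decay times}

Let $X=T_1+\mu S_1$. If the chains are independent,
\begin{equation}
\Pr[RX\le T_2]=\mathbb E\,e^{-RX}=\frac1{(1+R)(1+sR)} .
\end{equation}
The exact critical value~(\ref{eq:main2}) is therefore
\begin{equation}
\Delta_E^\star=1+\frac{4}{(1+R)(1+sR)} .
\label{eq:indep}
\end{equation}
Since $3-2\beta=1+4/(1+R)$, the allowance for communication in Eq.~(\ref{eq:DL}) shrinks by the factor $1+sR$ at every mass. At high mass $R\simeq M_{t\bar t}^2/m_t^2$, so it falls as $M_{t\bar t}^{-4}$. At threshold Eq.~(\ref{eq:DL}) cannot be exceeded by any state, whereas Eq.~(\ref{eq:indep}) gives $1.81$. For these widths Eq.~(\ref{eq:bell}) gives $B_\pm\le1.41$ at all masses, just below $\sqrt2$.

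For isotropic $\bw_1$, the mean of $U_1S_1$ is uniformly distributed on $[s',s]$. Equation~(\ref{eq:nec}) then yields
\begin{equation}
\bar h\le\frac{2}{(1+R)\,R\,(s-s')}\ln\frac{1+sR}{1+s'R}.
\label{eq:hbar}
\end{equation}
With $u=1$ in Eq.~(\ref{eq:main1}), the $M_{t\bar t}^{-4}$ behavior thus holds without any selection on the $W$ directions. The right side of Eq.~(\ref{eq:hbar}) is the average of $(1-\beta)/(1+cR)$ over $c\in[s',s]$, which is at most $0.55\,(1-\beta)$. Hence the unweighted bound~(\ref{eq:plain}), with $f=\beta$, is also below $3-2\beta$ at every mass.

Finally, $T_2+S_2/\mu$ exceeds $t$ with probability
\begin{equation}
H(t)=\frac{e^{-t}-s'e^{-t/s'}}{1-s'} ,
\end{equation}
and $h_W=2\,\mathbb E\,H(RX)$ becomes
\begin{equation}
h_W=\frac{h_0}{1-s'}-\frac{2s'^3}{(1-s')(s'+R)(s'+sR)} .
\label{eq:hW}
\end{equation}
In particular $\mu^2h_W<3.4\times2h_0$. The model of Section~\ref{sec:top} belongs to the enlarged class. Access to the $W$ spins can therefore increase the attainable $\Delta_E-1$ by at most a factor $3.4$, and $M_{t\bar t}^{-4}$ is the true scaling in both classes.

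\subsection{Correlated decay times}
\label{sec:corr}

Now let the joint distribution of $(T_1,S_1)$ and $(T_2,S_2)$ be arbitrary, with each chain keeping its own distribution. The variable $X=T+\mu S$ has distribution function
\begin{equation}
F(x)=1-\frac{s\,e^{-x/s}-e^{-x}}{s-1}.
\end{equation}
For any $x$, the inequality $RX_1\le T_2$ requires either $X_1\le x$ or $T_2>Rx$. Consequently $h_0\le2m$, where
\begin{equation}
m=\min_{x\ge0}\left[F(x)+e^{-Rx}\right].
\label{eq:m}
\end{equation}
For a single inequality this is the classical bound for variables with fixed marginals~\cite{Makarov,Ruschendorf}. We show that both terms of Eq.~(\ref{eq:h0}) can saturate it simultaneously, provided that $m\le F(-\ln m)$.

Call a chain early if $F(X)<m$ and late if $e^{-T}<m$. Each type has probability $m$. Since $T\le X$, the proviso ensures that no chain is both. Pair an early chain having $F(X)=v$ with a late chain having $e^{-T}=m-v$, where $v$ is uniform on $(0,m)$. Draw their remaining variables from the conditional distributions. By Eq.~(\ref{eq:m}), $m\le v+e^{-RX}$, so every such pair has $T\ge RX$.

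With probability $m$ let the top chain be the early member of a pair, and with probability $m$ let it be the late member. Otherwise give both chains the same lifetimes, drawn from those that are neither early nor late. Each chain has the correct distribution, and $h_0=2m$.

The difference $F(-\ln m)-m$ decreases with $m$ and is positive at $m=1/4$. At $400$~GeV, $m=0.229$. Hence, \emph{for arbitrarily correlated chains, the critical value is at most}
\begin{equation}
\Delta_E^\star=1+4m ,
\label{eq:corr}
\end{equation}
\emph{and this value is attained for all $M_{t\bar t}\ge400$~GeV.} Using $F(x)\le x^2/2s$ and $x=2\ln R/R$ gives $m\le(1+2\ln^2\!R/s)/R^2$. Correlations therefore cost at most a squared logarithm.

The same union bound applies to the other probabilities. For every $x\ge0$,
\begin{align}
h_W&\le2\left[F(x)+H(Rx)\right],\label{eq:hWcorr}\\
\bar h&\le\frac{\ln(s/s')}{s-s'}\,x^2+2e^{-Rx},\label{eq:hbarcorr}\\
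1-f&\le2m_0(R),\label{eq:fcorr}
\end{align}
where
\begin{align}
m_0(R)&=\min_{x\ge0}\left[1-e^{-x}+e^{-Rx}\right]\nonumber\\
&=1-(1-R^{-1})\,R^{-1/(R-1)} .
\end{align}
Equation~(\ref{eq:hbarcorr}) uses $\Pr[T+US\le x]\le x^2/2c$, where $c$ is the mean of $US$, averaged over $c\in[s',s]$. Equation~(\ref{eq:fcorr}) uses the fact that $A_1\prec A_2$ requires $RT_1\le T_2$.

Independence within a chain can be dropped too. Since $X\ge\mu S$, exponential marginals for the four lifetimes alone imply $h_0\le2m_0(sR)$. This gives $\Delta_E^\star\le1.59$ at $800$~GeV.

\subsection{Summary}

\begin{table}
\caption{Critical values of $\Delta_E$, evaluated from the formulas in the text. A dash means that the formula gives no bound below 3.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M_{t\bar t}$ [GeV] & 345 & 400 & 500 & 600 & 800\\ \hline
\multicolumn{6}{l}{\emph{Independent decay times}}\\
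$3-2\beta$~\cite{DL} & 3 & 1.99 & 1.55 & 1.36 & 1.20\\
Exact, Eq.~(\ref{eq:indep}) & 1.81 & 1.18 & 1.05 & 1.02 & 1.007\\
Unweighted, Eq.~(\ref{eq:plain}) & 2.59 & 1.55 & 1.24 & 1.14 & 1.07\\
$W$ spins, Eq.~(\ref{eq:W2}) & -- & 1.58 & 1.18 & 1.08 & 1.02\\ \hline
\multicolumn{6}{l}{\emph{Arbitrarily correlated chains}}\\
Exact, Eq.~(\ref{eq:corr}) & -- & 1.92 & 1.43 & 1.25 & 1.11\\
$W$ spins, Eq.~(\ref{eq:W2}) & -- & -- & 2.13 & 1.64 & 1.27\\
One step, Eq.~(\ref{eq:fmin}) & 3 & 3 & 2.63 & 2.21 & 1.77
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the results. At each tabulated mass from $400$~GeV upward, the exact value for the worst possible correlation is below the previous value for independent decays. We recommend measuring $\widetilde\Delta_E$ and comparing it with Eq.~(\ref{eq:main1}). A narrower selection $u$ approaches the exact values of the table at the cost of statistics.

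CMS reports $\Delta_E=2.03\pm0.15$ for $M_{t\bar t}>800$~GeV and central scattering angles~\cite{CMS2}. For this unweighted marker the appropriate bound is Eq.~(\ref{eq:plain}). With arbitrarily correlated chains, Eq.~(\ref{eq:fcorr}) gives $1-f\le0.385$, and Eq.~(\ref{eq:hbarcorr}) at $x=0.22$ gives $\bar h\le0.093$. Hence $\Delta_E\le1.40$. Taken at face value, the measurement exceeds this by about four standard deviations. The comparison is only indicative, because the experiment corrects for acceptance with SM templates, which a communicating model need not follow.

\section{Conclusion}
\label{sec:conclusion}

When a top decay chain is treated as two quantum measurements, time-like separation of the quark decays is not enough to imitate the decay distribution of an entangled state. What matters is the probability $h_0$ that an outward-emitted $W$ boson decays in the past of the other quark's decay. For messages acting on the quark spins, the largest attainable marker is exactly $1+2h_0$. We evaluated it for independent decay times and for the worst correlation between the chains, and gave a weighted observable that tests it directly. For independent decay times, messages acting on the $W$ spins increase the excess over unity by at most a constant factor. The exact optimum in that larger class remains open, and radiative and detector effects have not been included.

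\section{Post Scriptum}
\label{sec:PS}

One may prefer to assume that the lepton direction is already settled when the quark decays. This one-step picture is the case $S_i=0$ of our models. Then $h_0=1-f$, and Eq.~(\ref{eq:main2}) reduces to Eq.~(\ref{eq:DL}).

Correlated decay times can still be handled. The construction of Section~\ref{sec:corr}, with $X=T$ and $F(x)=1-e^{-x}$, saturates Eq.~(\ref{eq:fcorr}) whenever $m_0\le1/2$. If $m_0>1/2$, the same construction with $m$ replaced by $1/2$ leaves no space-like events. The smallest space-like fraction compatible with exponential decay of each quark is therefore exactly
\begin{equation}
f_{\min}=\max\left\{0,\ 2(1-R^{-1})\,R^{-1/(R-1)}-1\right\}.
\label{eq:fmin}
\end{equation}
It is positive for $\beta>0.63$, that is, for $M_{t\bar t}$ above approximately $444$~GeV. In the one-step picture, the obstruction raised in Ref.~\cite{DL} is real below this mass. Above it, observing $\Delta_E>3-2f_{\min}$ closes the loophole whatever the correlation between the decay times.

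\end{document}
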